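\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\def\endproof{\qed \medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dm}{\partial M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[]{On Smooth and Singular Points of the Einstein Moduli Space of a Manifold with Boundary}
\author{Claude}
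\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact manifold with boundary, of dimension at least 4. We prove that the moduli space $\cE$ of Einstein metrics on $M$ is a smooth Banach manifold near $g$ if and only if $H^{1}(M,\dm;\cK_{g}) = 0$, where $\cK_{g}$ is the local system of germs of Killing fields. Singular points occur for every value of the Einstein constant, which answers a question of Anderson, and the tangent cone at each of them is cut out by quadratic equations.

The smooth points are always open and dense. Moreover, the conformal class and mean curvature of $\dm$ are local coordinates on an open dense subset of $\cE$, with no hypothesis on the topology, the boundary geometry or the Einstein constant.
\end{abstract}

\maketitle

\section{Introduction.}

Fix a compact connected manifold $M = M^{n+1}$, $n \geq 2$, with non-empty boundary, together with $\lambda \in {\mathbb R}$, an integer $m \geq 3$ and $\alpha \in (0,1)$. This paper concerns the set ${\mathbb E}$ of solutions of
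\begin{equation}\label{einstein}
Ric_{g} = \lambda g
\end{equation}
in the space $Met$ of metrics of class $C^{m,\alpha}$ up to $\dm$, and the moduli space $\cE = {\mathbb E}/\cD_{1}$. Here $\cD_{1}$ is the group of $C^{m+1,\alpha}$ diffeomorphisms fixing $\dm$ pointwise.

Anderson \cite[Theorem 1.1]{A1} proved that $\cE$ is a smooth Banach manifold when $\pi_{1}(M,\dm) = 0$, and asked whether this hypothesis can be removed. He observed in \cite[Remark 2.6]{A1} that smoothness persists near metrics with no local Killing fields if $\dm$ is connected, and that the linearized operator in his proof is not surjective at the flat metric on $[0,1]\times T^{n}$. The hypothesis is retained in the recent work of An and Huang \cite{AnH}.

We answer the question by locating the singular points of $\cE$. Near any point $[g]$, the space $\cE$ is identified with a slice $\cS \subset {\mathbb E}$ for the action of $\cD_{1}$, cf.~Lemma \ref{slice}. Call $[g]$ {\it smooth} if $\cS$ is a $C^{\infty}$ submanifold of $Met$ near $g$, as in \cite{A1}, and {\it singular} if $\cS$ is not even a $C^{1}$ submanifold near $g$. Since $g$ is analytic in the interior, its germs of Killing fields form a local system $\cK_{g}$ of finite rank \cite{No}. Define the finite dimensional vector space
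\begin{equation}\label{Og}
\cO_{g} = H^{1}(M,\dm;\cK_{g}),
\end{equation}
and let $\cE_{reg} = \{[g] \in \cE: \cO_{g} = 0\}$. The main result is the following.

\begin{theorem}\label{main}
Let $n \geq 3$, and let $M$ and $\lambda$ be arbitrary.

{\rm (i)} Every point of $\cE_{reg}$ is smooth. The set $\cE_{reg}$ is open and, if non-empty, is an infinite dimensional $C^{\infty}$ Banach manifold.

{\rm (ii)} Every point of $\cE \setminus \cE_{reg}$ is singular.

{\rm (iii)} $\cE_{reg}$ is dense in $\cE$.

\noindent
Part {\rm (i)} also holds for $n = 2$.
\end{theorem}

The group $\cO_{g}$ vanishes if $\pi_{1}(M,\dm) = 0$ or if $\cK_{g} = 0$, so (i) contains both of the smoothness results above. The condition $\pi_{1}(M,\dm) = 0$ has two parts: connectedness of $\dm$, and surjectivity of $\pi_{1}(\dm) \to \pi_{1}(M)$. Neither can be dropped.

\begin{corollary}\label{examples}
For every $n \geq 3$ and every $\lambda$, the space $\cE$ has singular points when $M = [0,1]\times S^{n}$, and also when $M$ is the complement of an open ball in $T^{n+1}$.
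\end{corollary}

At a singular point one can say exactly which infinitesimal deformations are integrable. Let $G(g) = Ric_{g} - \frac{s}{2}g + \frac{n-1}{2}\lambda g$, so that ${\mathbb E} = G^{-1}(0)$, and let $\cT$ be the space of infinitesimal Einstein deformations of $g$ satisfying the linearized gauge condition. Each class in $\cO_{g}$ is represented by a compactly supported symmetric form $k$ which is locally a Lie derivative of $g$. Define a quadratic map $Q: \cT \to \cO_{g}^{*}$ by
\begin{equation}\label{Q}
Q(h)[k] = Q_{k}(h) = {\tfrac{1}{2}}\int_{M}\la D^{2}G_{g}(h,h), k\ra\, dV_{g}.
\end{equation}

\begin{theorem}\label{cone}
Let $n \geq 3$. For each $[k] \neq 0$ in $\cO_{g}$, the form $Q_{k}$ has infinite positive and negative index. An element $h \in \cT$ is the initial velocity of a $C^{1}$ curve $g_{t}$ in $\cS$ with $g_{0} = g$ if and only if $Q(h) = 0$. In that case one can arrange that $[g_{t}] \in \cE_{reg}$ for $t \neq 0$.
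\end{theorem}

This is a Riemannian counterpart of the linearization instability of spatially compact space-times with Killing fields, found by Fischer--Marsden and Moncrief, cf.~\cite{FM, Mo, AMM}. Here the Killing fields responsible may be only locally defined, and a global Killing field need not cause any instability.

\medskip

Next we find coordinates on $\cE$. Let $\gamma$ and $H$ be the induced metric and the mean curvature of $\dm$, and let ${\mathcal C}^{m,\alpha}(\dm)$ be the space of conformal classes on $\dm$. The boundary map
\begin{equation}\label{Pi}
\widetilde \Pi_{D}: \cE \to \cB = {\mathcal C}^{m,\alpha}(\dm)\times C^{m-1,\alpha}(\dm), \qquad \widetilde\Pi_{D}[g] = ([\gamma], H),
\end{equation}
was shown in \cite[Theorem 1.2]{A1} to be Fredholm of index 0 when $\pi_{1}(M,\dm) = 0$.

\begin{theorem}\label{generic}
For $n \geq 2$, the map $\widetilde\Pi_{D}$ is Fredholm of index $0$ on $\cE_{reg}$, and is a local diffeomorphism on an open dense subset of $\cE_{reg}$. In particular, for $n \geq 3$ and any $M$ and $\lambda$, it is a local diffeomorphism on an open dense subset of $\cE$.
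\end{theorem}

The closest earlier results are those of An and Huang \cite{AnH}, who assume $\pi_{1}(M,\dm) = 0$. They proved the case $n = 2$, which was a conjecture of Anderson. For $n \geq 3$ and $\lambda = 0$ they obtained the conclusion among metrics whose boundary satisfies a spectral non-degeneracy condition. For $\lambda < 0$ they proved a weaker statement under similar conditions, with $\lambda$ allowed to vary, and they left the case $\lambda > 0$ open.

When $n = 2$, singular points still occur, but Theorem \ref{main}(iii) is false, cf.~Remark \ref{dim3}. We do not determine the singular set in that dimension, where the question belongs to the deformation theory of constant curvature structures.

\medskip

In \S 2 and \S 3 we show that $\cE$ is locally the zero set of a map to $\cO_{g}^{*}$. This follows the strategy of \cite{A1}, and uses the elliptic boundary conditions found there. The main new step, in \S 4, is to compute the index of $Q_{k}$ by Runge approximation. Theorem \ref{generic} is proved in \S 5. The idea is that if $\widetilde\Pi_{D}$ were degenerate on an open set, its fibers would be affine in the momenta conjugate to $([\gamma],H)$, and this is incompatible with the Gauss equation.

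\section{Slices and the Linearized Equations.}

Let $M^{\circ}$ be the interior of $M$. We write $S_{2}^{j}$ and $\Omega^{j}$ for the symmetric forms and the 1-forms of class $C^{j,\alpha}$ on $M$, and $\chi^{j}$ for the $C^{j,\alpha}$ vector fields vanishing on $\dm$. As usual $\delta = -\mathrm{div}$, $\delta^{*}X = \frac{1}{2}\cL_{X}g$ and $\beta = \delta + \frac{1}{2}d\tr$. The outward unit normal is $N$, the second fundamental form is $A = \nabla N$, its trace-free part is $A_{0}$, and $h^{T}$ is the restriction of $h$ to $T(\dm)$.

Put $E(g) = Ric_{g} - \lambda g$, so that $G = E - \frac{1}{2}(\tr E)g$. At $g \in {\mathbb E}$, let $E'$ and $P$ be the linearizations of $E$ and $G$. They differ by the trace reversal $u \mapsto u - \frac{1}{2}(\tr u)g$, an isomorphism taking $\ker\beta$ to $\ker\delta$. The operator $P$ is formally self-adjoint and, cf.~\cite{B},
\begin{equation}\label{identities}
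2(E' + \delta^{*}\beta) = \nabla^{*}\nabla - 2R, \quad 2\beta\delta^{*} = \nabla^{*}\nabla - \lambda, \quad \beta E' = 0, \quad \delta P = 0, \quad P\delta^{*} = 0.
\end{equation}
A Killing field vanishing on $\dm$ is zero, so the Dirichlet problem for $\delta\delta^{*}$ is uniquely solvable. Hence
\begin{equation}\label{split}
S_{2}^{m-2} = \cZ \oplus \delta^{*}\chi^{m-1}, \qquad \cZ = \ker\delta \cap S_{2}^{m-2}.
\end{equation}

We use a gauge which does not require $\beta\delta^{*}$ to be invertible. Given a $C^{\infty}$ metric $\bar g$ on $M$, let
$$W(g') = \delta_{g'}\bar g,$$
let $W'$ be its linearization at $g$, and let $\cV = \ker W' \subset S_{2}^{m}$.

\begin{lemma}\label{slice}
For each point of $\cE$ one can choose $\bar g$ and a representative $g$, smooth in $M^{\circ}$, such that $W(g) = 0$ and the following hold.

{\rm (i)} The map $\delta^{*}: \chi^{m+1} \to S_{2}^{m}$ is bounded, and $W'\delta^{*}: \chi^{j+1} \to \Omega^{j-1}$ is an elliptic isomorphism for $1 \leq j \leq m$. Thus $S_{2}^{m} = \cV \oplus \delta^{*}\chi^{m+1}$. If $h \in \cV$ and $Ph$ is smooth in $M^{\circ}$, then so is $h$.

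{\rm (ii)} The set $\cS$ of Einstein metrics near $g$ with $W = 0$ maps homeomorphically onto a neighborhood of $[g]$ in $\cE$. The resulting projection to $\cS$ is, near $g$, the restriction to ${\mathbb E}$ of a smooth map $r: Met \to Met$ defined near $g$.
\end{lemma}

{\bf Proof:} Let $g_{0}$ be any representative. The map $(g',\bar g,\phi) \mapsto \delta_{g'}(\phi^{*}\bar g)$ is $C^{1}$ from $C^{3}\times C^{3}\times \cD_{1}^{2,\alpha}$ to $\Omega^{0}$. It vanishes at $(g_{0},g_{0},id)$, where its $\phi$-derivative is the isomorphism $2\delta\delta^{*}$. So for smooth $\bar g$ close to $g_{0}$ in $C^{3}$, there is a solution $\phi$ of $\delta_{g_{0}}(\phi^{*}\bar g) = 0$ near the identity, at which the $\phi$-derivative is still invertible. This is a quasilinear elliptic Dirichlet problem, so $\phi \in \cD_{1}$ by Schauder theory. Put $g = \phi_{*}g_{0}$. Then $W(g) = 0$, $g$ is as close to $\bar g$ in $C^{0}$ as we wish, and by naturality
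\begin{equation}\label{Wd}
W'\delta^{*}X = -{\tfrac{1}{2}}\delta(\cL_{X}\bar g).
\end{equation}
The right side is invertible from $\chi^{2}$ to $\Omega^{0}$ and has $C^{m-1,\alpha}$ coefficients, so it is invertible for all $j \leq m$.

Let $F(g') = E(g') - \delta_{g'}^{*}W(g')$. When $\bar g = g$ one has $W' = -\delta$, and the principal part of $2F'h$ is $\nabla^{*}\nabla h - \nabla d\tr h$. This is triangular with respect to the trace and trace-free parts of $h$, with positive multiples of the Laplacian on the diagonal. Thus the Dirichlet problem for $F'$, with all components of $h$ prescribed, is elliptic of index 0, and this remains true for $\bar g$ close to $g$. Since $F(g) = 0$ and $F' = E'$ on $\cV$, the interior smoothness statements follow. For $X \in \chi^{m+1}$, the form $h = \delta^{*}X \in S_{2}^{m-1}$ has $F'h \in S_{2}^{m-2}$ by \eqref{Wd}. Its boundary value is $C^{m,\alpha}$, because $X = 0$ on $\dm$. Hence $h \in S_{2}^{m}$, with a bound. This proves (i).

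The map $(g',\phi) \mapsto \delta_{g'}(\phi^{*}\bar g)$ is smooth from $Met\times\cD_{1}$ to $\Omega^{m-1}$. By (i), it has a unique zero $\phi = \phi(g')$ near the identity for $g'$ near $g$, depending smoothly on $g'$. Then $W(\phi_{*}g') = 0$, and $\phi_{*}g' \to g$ in $C^{2,\alpha}$ as $g' \to g$. Choose a finite rank operator $\Lambda$ with values in $S_{2}^{m-2}$, given by integration against smooth compactly supported tensor densities, such that
$${\mathcal F}(g') = (F(g') + \Lambda g',\ g'|_{\dm})$$
has invertible derivative at $g$. By elliptic regularity, ${\mathcal F}$ is a local diffeomorphism at $g$ both on $C^{m,\alpha}$ and on $C^{2,\alpha}$ metrics. Using the $C^{m,\alpha}$ inverse, set
$$r(g') = {\mathcal F}^{-1}\big(\Lambda(\phi_{*}g'),\ (\phi_{*}g')|_{\dm}\big).$$
The first argument is smooth in $g'$, as one sees by moving $\phi$ onto the smooth densities. The second is algebraic in $g'$ and $d\phi$, since $\phi = id$ on $\dm$. So $r$ is smooth. If $g'$ is Einstein then $F(\phi_{*}g') = 0$, and local injectivity in $C^{2,\alpha}$ gives $r(g') = \phi_{*}g'$.

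It remains to see that distinct points of $\cS$ near $g$ are inequivalent. Suppose $g_{i}$ and $\psi_{i}^{*}g_{i}$ lie in $\cS$ and tend to $g$, with $\psi_{i} \in \cD_{1}$. The isometries $\psi_{i}$ are bounded in $C^{m+1,\alpha}$. Any subsequential limit is an isometry of $g$ fixing $\dm$, hence the identity. So $\psi_{i} \to id$ in $C^{2,\alpha}$. Both $\psi_{i}$ and $id$ solve $\delta_{\psi_{i}^{*}g_{i}}(\phi^{*}\bar g) = 0$, so $\psi_{i} = id$ for large $i$, by local uniqueness.
{\endproof}

By (ii), the transition maps between slices are restrictions of smooth maps. From now on $g$ is as in Lemma \ref{slice}. If $t$ is a smooth defining function for $\dm$, then (i), applied to $t$ times a coordinate vector field, gives in local coordinates
\begin{equation}\label{weighted}
t\,\partial g \in C^{m,\alpha}, \ \ {\rm and\ so} \ \ t\,\partial^{2}g \in C^{m-1,\alpha}, \ \ t\,\partial^{3}g \in C^{m-2,\alpha}.
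\end{equation}

We describe the Cauchy data $(\gamma,A)$ in York's variables \cite{Y}. Fix a smooth positive density $\mu$ on $\dm$, and write $dv_{\gamma} = w\mu$ and $\gamma = w^{2/n}\hat\gamma$. We identify $[\gamma]$ with $\hat\gamma$. Viewing $A_{0}$ as an endomorphism, put
$$q = (\hat\gamma, H), \qquad p = (\sigma, w), \qquad \sigma = wA_{0}\hat\gamma^{-1},$$
so that $\sigma$ is a contravariant symmetric tensor and $q$ induces $\widetilde\Pi_{D}$. For a symmetric form $b_{1}$ and a function $b_{2}$ on $\dm$, set
$$\la p, (b_{1},b_{2})\ra = \int_{\dm}(\sigma\cdot b_{1} + c_{n}wb_{2})\,\mu, \qquad c_{n} = \tfrac{2(n-1)}{n}.$$
The space $T_{q}\cB$ consists of the pairs with $b_{1}$ trace-free. A pair $(\sigma,w)$ with $\sigma$ trace-free for $\hat\gamma$ is therefore determined by the functional it defines on $T_{q}\cB$. This applies to $Dp(k)$ whenever $Dq(k) = 0$.

The action $I(g') = \int_{M}(s - (n-1)\lambda)\,dV + \frac{2}{n}\int_{\dm}H\,dv$ has first variation
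\begin{equation}\label{first}
DI(h) = -\int_{M}\la G, h\ra - \la p, Dq(h)\ra
\end{equation}
at any metric. Indeed, with $2$ in place of $\frac{2}{n}$ the boundary term is the familiar $-\int\la A - H\gamma, h^{T}\ra\, dv$, and subtracting the variation of $c_{n}\int H\,dv$ leaves $-\int(\la A_{0},h^{T}\ra + c_{n}H')\,dv$. The symmetry of $D^{2}I$ at $g$ gives Green's formula, cf.~also \cite{AnH}: for $h,k \in S_{2}^{m}$,
\begin{equation}\label{green}
\int_{M}\la Ph,k\ra + \la Dp(h), Dq(k)\ra = \int_{M}\la Pk,h\ra + \la Dp(k), Dq(h)\ra.
\end{equation}
Define
$$\cT = \cV\cap\ker P, \qquad \cN = \cT\cap\ker Dq, \qquad \cN_{0} = \cN\cap\ker Dp.$$
Thus $\cN_{0}$ consists of the $k \in \cT$ with vanishing Cauchy data, $k^{T} = A_{k}' = 0$. (Analogues of $\cN_{0}$ for non-Einstein metrics are studied in \cite{Le}).

\begin{proposition}\label{fredholm}
The operator $(P,Dq): \cV \to \cZ\times T_{q}\cB$ is Fredholm of index $0$. A pair $(f,b)$ lies in its range if and only if
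\begin{equation}\label{range}
\int_{M}\la f,k\ra = \la Dp(k), b\ra \ \ {\rm for\ all} \ k \in \cN.
\end{equation}
Moreover, no non-zero element of $\cV$ is $L^{2}$-orthogonal to $\cZ$.
\end{proposition}

{\bf Proof:} By \cite[Proposition 3.1]{A1}, the boundary value problem $h \mapsto (E'h + \delta^{*}\beta h,\ \beta h|_{\dm},\ Dq(h))$ is elliptic, and Fredholm of index 0 on $S_{2}^{m}$. It factors as $J\circ\Psi$, where
$$\Psi h = (E'h, \beta h, Dq(h)) \in (\ker\beta\cap S_{2}^{m-2})\times\Omega^{m-1}\times T_{q}\cB, \qquad J(u,Y,b) = (u + \delta^{*}Y, Y|_{\dm}, b).$$
The map $\beta$ identifies $S_{2}^{m-2}/\ker\beta$ with $\Omega^{m-3}$. So $J$ has the same kernel and cokernel as $\beta\delta^{*}: \chi^{m-1} \to \Omega^{m-3}$, which is Fredholm of index 0 by \eqref{identities}. Hence $\Psi$ is Fredholm of index 0.

For $X \in \chi^{m+1}$ one has $\Psi(\delta^{*}X) = (0,\beta\delta^{*}X,0)$. The operator $\beta\delta^{*}: \chi^{m+1} \to \Omega^{m-1}$ is also Fredholm of index 0. Indeed, the only terms whose coefficients are not $C^{m-1,\alpha}$ have the form $(X/t)\,t\partial^{2}g$. By \eqref{weighted} these are bounded from $\chi^{m}$ to $\Omega^{m-1}$, and so compact on $\chi^{m+1}$. Since $\Psi$ is block triangular on $\cV\oplus\delta^{*}\chi^{m+1}$, the first statement follows.

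If $k \in \cV$ is orthogonal to $\cZ$, then $k = \delta^{*}X$ with $X \in \chi^{m-1}$, because \eqref{split} is orthogonal. Lemma \ref{slice}(i) then gives $X = 0$. Thus \eqref{range} imposes $\dim\cN$ independent conditions. They hold on the range by \eqref{green}, and the range has codimension $\dim\cN$.
{\endproof}

\begin{corollary}\label{linear}
{\rm (i)} $\cT$ is complemented in $\cV$. The space $P(S_{2}^{m}) = P(\cV)$ consists of the $f \in \cZ$ orthogonal to $\cN_{0}$, and has codimension $\dim\cN_{0}$ in $\cZ$.

{\rm (ii)} $Dq(\cT)$ is closed, with annihilator $Dp(\cN)$. So $Dq|_{\cT}$ is Fredholm of index $\dim\cN_{0}$.
\end{corollary}

{\bf Proof:} $\cT$ is the preimage of a complemented subspace under a Fredholm operator. If $f \perp \cN_{0}$, then $k \mapsto \int\la f,k\ra$ descends to $Dp(\cN) \simeq \cN/\cN_{0}$, so \eqref{range} holds for some $b$. The converse is clear. Part (ii) is the case $f = 0$ of \eqref{range}.
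{\endproof}

\section{The Obstruction Space.}

To identify $\cN_{0}$ with $\cO_{g}$ we need two continuation results. The first is the linearized unique continuation theorem of Anderson--Herzlich \cite{AH} and Biquard \cite{Bi}, stated for $m \geq 5$ in \cite[Theorem 2.2]{A2}. We need it for $m \geq 3$, with the equation assumed only near $\dm$, and so include a proof. The device of coupling a Carleman estimate to transport equations is taken from \cite{Bi, Ko}, and the estimate is the standard one for Dirac operators, cf.~\cite[Ch.~8]{BW}.

\begin{lemma}\label{uc}
Suppose $k \in S_{2}^{m}$ satisfies $Pk = 0$ near $\dm$, and $k^{T} = A_{k}' = 0$. Then $k = \delta^{*}X$ near $\dm$ for some $X \in \chi^{m+1}$. If $k$ is smooth in $M^{\circ}$, then $X$ can be chosen smooth in $M^{\circ}$.
\end{lemma}

{\bf Proof:} The hypotheses are unchanged on adding $\delta^{*}X_{0}$ to $k$, with $X_{0} \in \chi^{m+1}$. By prescribing the first two normal derivatives of $X_{0}$, we can make $k(N,\cdot)$ and $(\nabla_{N}k)(N,\cdot)$ vanish on $\dm$. Then $k = \nabla k = 0$ on $\dm$.

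Regard $TM$ as a fixed Euclidean bundle, and its identity map as a $TM$-valued 1-form $\theta$. Write the curvature as $\frac{1}{2}R_{ij}\theta^{i}\wedge\theta^{j}$, with $R_{ij} \in \mathfrak{so}(TM)$. A variation $a$ of $\theta$ induces variations $b$ of the Levi-Civita connection and $c_{ij}$ of $R_{ij}$. With $c = \frac{1}{2}c_{ij}\theta^{i}\wedge\theta^{j}$, the linearized structure equations are
\begin{equation}\label{structure}
d^{\nabla}a + b\wedge\theta = 0, \qquad d^{\nabla}b = c + R_{ij}\,a^{i}\wedge\theta^{j}.
\end{equation}
Let $(a_{k},b_{k},c_{k})$ be the solution with $a_{k} = k/2$. Since $E'k = 0$, $c_{k}$ is an algebraic Weyl tensor. On $\dm$ we have $a_{k} = b_{k} = 0$. The only components of $c_{k}$ which could be non-zero there are the $c_{k}(N,u,N,v)$ with $u,v$ tangential, and these vanish because $c_{k}$ is trace-free.

For a vector field $X$ and a skew endomorphism field $\Xi$, the triple
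$$(\nabla X - \Xi,\ \ \nabla\Xi + R(X,\cdot),\ \ \nabla_{X}R - \Xi\cdot R)$$
also solves \eqref{structure}, by the Bianchi identities, and its last entry is again a Weyl tensor. Subtract it from $(a_{k},b_{k},c_{k})$, and call the difference $(a,b,c)$. Let $\partial_{t} = \nabla t/|\nabla t|^{2}$. The conditions $a(\partial_{t}) = b(\partial_{t}) = 0$ form a linear ODE for $(X,\Xi)$ with $C^{1}$ coefficients, which we solve with $X = \Xi = 0$ on $\dm$. Then $X$, $\Xi$ and $\partial_{t}X$ are $C^{1}$, and hence so is $X/t$. Thus $a$ and $b$ are continuous, $c$ is $C^{1}$ by \eqref{weighted}, and all three vanish on $\dm$.

The equations \eqref{structure} hold weakly. Contract them with $\partial_{t}$. Also apply $d^{\nabla}$ to the second, using the first to eliminate $d^{\nabla}a$, and note that for a Weyl tensor $\delta^{\nabla}c$ is a contraction of $d^{\nabla}c$. This gives
\begin{equation}\label{system}
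|\nabla_{t}a| + |\nabla_{t}b| + |(d^{\nabla} + \delta^{\nabla})c| \leq C(|a| + |b| + |c|).
\end{equation}

Identify the bundles over the level sets of $t$ by parallel transport along $\partial_{t}$, and use the measure $dt\,\mu$. Up to an invertible factor and bounded terms of order zero, $d^{\nabla} + \delta^{\nabla}$ is $\partial_{t} + B$. Here $B = B(t)$ is a formally self-adjoint first order elliptic operator on $\dm$, with coefficients $C^{1}$ in all variables. Suppose $u$ vanishes at $t = 0$ and $t = \varepsilon$. Put $\rho = e^{\tau(\varepsilon - t)^{2}/2}$, $v = \rho u$ and $B_{\tau} = B + \tau(\varepsilon - t)$. In $L^{2}([0,\varepsilon]\times\dm)$,
$$\|\rho(\partial_{t} + B)u\|^{2} = \|\partial_{t}v\|^{2} + \|B_{\tau}v\|^{2} + \tau\|v\|^{2} - ((\partial_{t}B)v,v).$$
By ellipticity, $\|(\partial_{t}B)v\| \leq C(\|B_{\tau}v\| + (\tau\varepsilon + 1)\|v\|)$. So the right side is at least $\frac{\tau}{2}\|\rho u\|^{2}$ for $\varepsilon$ small and $\tau$ large. The same holds with $B = 0$.

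Apply these estimates to $\zeta(t)(a,b,c)$, where the cutoff $\zeta$ equals 1 on $[0,\varepsilon/2]$. Absorbing the right side of \eqref{system} and letting $\tau \to \infty$ shows that $a$, $b$ and $c$ vanish for $t \leq \varepsilon/2$. There $k = \cL_{X}g$, and the equations $a = b = 0$ show that $X$ is $C^{3}$. Elliptic regularity for $W'\delta^{*}$ gives the stated regularity, and it remains only to multiply $2X$ by a cutoff function.
{\endproof}

The second result is the analytic continuation argument of \cite{No, A1}.

\begin{lemma}\label{continuation}
Let $h$ be a smooth solution of $Ph = 0$ on an open set $U \subset M^{\circ}$. Any germ of a solution of $\delta^{*}X = h$ continues uniquely along every path in $U$, and the result depends only on the homotopy class of the path.
\end{lemma}

{\bf Proof:} It suffices to show that a germ at a point $x$ of a small convex ball $B \subset U$ extends uniquely to $B$. The metric is analytic in harmonic coordinates \cite{DK}. Solve $\beta\delta^{*}X_{0} = \beta h$ on $B$. By \eqref{identities}, $h - \delta^{*}X_{0}$ is annihilated by $\nabla^{*}\nabla - 2R$, so we may assume that $h$ is analytic. A solution of $\delta^{*}X = h$ satisfies
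\begin{equation}\label{prolong}
\nabla_{i}\nabla_{j}X_{l} = (R*X)_{ijl} + \nabla_{i}h_{jl} + \nabla_{j}h_{il} - \nabla_{l}h_{ij},
\end{equation}
where $R*X$ is a contraction. Along a geodesic this is an inhomogeneous Jacobi equation. Solving it along the geodesics from $x$ extends the germ to an analytic vector field on $B$, in the only possible way, and the equation $\delta^{*}X = h$ persists by analyticity.
{\endproof}

Call a smooth symmetric form {\it locally trivial} if it is of the form $\delta^{*}X$ near each point. The operator $\delta^{*}$ maps the fine sheaf of smooth vector fields on $M^{\circ}$ onto the sheaf of locally trivial forms, with kernel $\cK_{g}$. Hence
\begin{equation}\label{Oc}
\cO_{g} = H_{c}^{1}(M^{\circ};\cK_{g}) = \{k \in C_{c}^{\infty}(M^{\circ}): k \ {\rm is\ locally\ trivial}\}\,/\,\{\delta^{*}X: X \in C_{c}^{\infty}(M^{\circ})\}.
\end{equation}

\begin{proposition}\label{coker}
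Projection onto $\cV$ along $\delta^{*}\chi^{m+1}$ induces an isomorphism $\cO_{g} \to \cN_{0}$. The $L^{2}$ pairing identifies $\cZ/P(S_{2}^{m})$ with $\cO_{g}^{*}$.
\end{proposition}

{\bf Proof:} If a compactly supported $k$ equals $\delta^{*}X$ with $X \in \chi^{m+1}$, then $X$ is Killing near $\dm$ and zero on $\dm$. So $X$ has compact support, and the map is injective. Given $k \in \cN_{0}$, Lemma \ref{uc} provides $X \in \chi^{m+1}$ such that $k - \delta^{*}X$ is smooth and compactly supported. By Lemma \ref{continuation} this form is locally trivial, so the map is surjective. The last statement follows from Corollary \ref{linear}, since $\cZ \perp \delta^{*}\chi^{m+1}$.
{\endproof}

If $Ph = 0$, differentiating the Bianchi identity twice shows that $D^{2}G(h,h) \in \cZ$. So \eqref{Q} depends only on $[k]$, and it defines $Q$ on all of $\ker P \subset S_{2}^{m}$. By naturality, $D^{2}G(h,\cL_{X}g) = -P(\cL_{X}h)$ for such $h$, and this is orthogonal to $k$. Therefore $Q$ descends to $\ker P/\delta^{*}\chi^{m+1} \simeq \cT$.

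\begin{proposition}\label{kuranishi}
On a neighborhood of $0$ in $\cT$ there are a smooth embedding $\psi$ into $Met$ and a smooth map $\kappa$ into $\cO_{g}^{*}$, with
$$\psi(h) = g + h + O(\|h\|^{2}), \qquad \kappa(h) = Q(h) + O(\|h\|^{3}),$$
such that $\cS = \psi(\kappa^{-1}(0))$ near $g$. If $\kappa(h) = 0$ and $D\kappa(h)$ is surjective, then $\cO_{\psi(h)} = 0$.
\end{proposition}

{\bf Proof:} By Lemma \ref{slice}, ${\mathcal M} = W^{-1}(0)$ is a submanifold near $g$, with tangent space $\cV$. Let $\pi$ be the projection onto $\cZ$ in \eqref{split}. For $g'$ near $g$, the operator $\delta_{g'}\delta_{g}^{*}$ is injective on $\chi^{m-1}$, so $\pi$ is injective on $\ker\delta_{g'}$. By the Bianchi identity, $\cS$ is then the zero set of $\pi G: {\mathcal M} \to \cZ$.

Let $\cZ_{0} \simeq \cO_{g}^{*}$ be a complement of $P(\cV)$ in $\cZ$. By Corollary \ref{linear} and the implicit function theorem, $(\pi G)^{-1}(\cZ_{0})$ is a submanifold with tangent space $\cT$ at $g$. Let $\psi$ parametrize it, and put $\kappa = \pi G\circ\psi$. Since
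$$G(\psi(h)) = P(\psi(h) - g) + {\tfrac{1}{2}}D^{2}G(h,h) + O(\|h\|^{3}),$$
pairing with $k$ gives the expansion of $\kappa$.

Suppose $g' = \psi(h)$ is Einstein and $D\kappa(h)$ is surjective. As $\pi G$ is transverse to $\cZ_{0}$, the operator $\pi P_{g'}$ maps onto $\cZ$. The range of $P_{g'}$ lies in $\ker\delta_{g'}$, on which $\pi$ is injective, so it is all of $\ker\delta_{g'}$. Proposition \ref{coker} gives $\cO_{g'} = 0$.
{\endproof}

{\bf Proof of Theorem \ref{main}(i).}

If $\cO_{g} = 0$, the target of $\kappa$ is zero. So $\cS$ is the image of $\psi$ near $g$, and $\cO_{g'} = 0$ at all nearby points. By Corollary \ref{linear}(ii), $\widetilde\Pi_{D}$ is Fredholm of index 0 on $\cE_{reg}$. In particular $\cE_{reg}$ is infinite dimensional.
{\endproof}

\section{Singular Points of $\cE$.}

To study $Q$ we need a large supply of global infinitesimal deformations. These come from a Runge theorem, proved by the duality method of Lax and Malgrange \cite{La, Ma}. The first lemma lets us replace distributional sources by smooth ones.

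\begin{lemma}\label{smoothing}
Let $f$ be a distributional symmetric form with $\delta f = 0$, compactly supported in an open set $O \subset M^{\circ}$. Then $f = f_{1} + Pv$, where $f_{1} \in C_{c}^{\infty}(O)$, $\delta f_{1} = 0$, and the distribution $v$ has compact support in $O$ and is smooth wherever $f$ is. In particular, $f$ and $f_{1}$ agree on smooth solutions of $Pu = 0$ in $O$.
\end{lemma}

{\bf Proof:} Let $f$ be the trace reversal of $\check f$, so that $\beta\check f = 0$. A properly supported parametrix on $O$ gives $v$ with $(E' + \delta^{*}\beta)v - \check f$ smooth. Applying $\beta$ shows that $\beta\delta^{*}(\beta v)$ is smooth. Hence $\beta v$ is smooth, and so is $f_{1} = f - Pv$.
{\endproof}

Call an open neighborhood $U$ of $\dm$ {\it admissible} if each component of $U$ meets $\dm$, and each path in $U$ with endpoints on $\dm$ is homotopic in $U$, with fixed endpoints, to a path in $\dm$.

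\begin{lemma}\label{runge}
Let $U$ be admissible, and let $u$ be a smooth solution of $Pu = 0$ on an open set $O \subset M^{\circ}$ containing $K = M\setminus U$. Then $u$ can be approximated uniformly on $K$, together with two derivatives, by elements of $\ker P \subset S_{2}^{m}$.
\end{lemma}

{\bf Proof:} Let $f$ be a distribution of order at most 2, supported in $K$, which annihilates $\ker P$. By the Hahn--Banach theorem, it suffices to show that $f(u) = 0$. As $f$ annihilates $\delta^{*}C_{c}^{\infty}$, we have $\delta f = 0$. Write $f = f_{1} + Pv$ as in Lemma \ref{smoothing}. Elements of $\cT$ are smooth in $M^{\circ}$, so $f_{1} \perp \cT$.

By \eqref{range} there is $k \in \cV$, smooth in $M^{\circ}$, with $Pk = f_{1}$ and $Dq(k) = 0$. By \eqref{green}, $Dp(k)$ annihilates $Dq(\cT)$. Subtracting an element of $\cN$, we may assume $Dp(k) = 0$, by Corollary \ref{linear}(ii). Lemma \ref{uc} now gives $k_{1} \in C_{c}^{\infty}(M^{\circ})$ with $Pk_{1} = f_{1}$.

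Thus $f = Pv_{1}$, where $v_{1} = v + k_{1}$ vanishes near $\dm$ and is a smooth solution of $Pv_{1} = 0$ on $U$. Continue the zero vector field inward from $\dm$ by Lemma \ref{continuation}. Since $U$ is admissible, this yields a single-valued $X$ on $U$, zero near $\dm$, with $\delta^{*}X = v_{1}$. Take $\zeta \in C_{c}^{\infty}(O)$ equal to 1 near $K$. Then $v_{2} = v_{1} - \delta^{*}((1-\zeta)X)$ has compact support in $O$, and $Pv_{2} = f$. Hence $f(u) = v_{2}(Pu) = 0$.
{\endproof}

The hypothesis $n \geq 3$ enters only through the next lemma.

\begin{lemma}\label{nontrivial}
Let $n \geq 3$ and $x \in M^{\circ}$. There is a smooth solution of $Pu = 0$ near $x$ with the following property: for each sufficiently small ball $B$ about $x$, there is $e \in C_{c}^{\infty}(B)$ with $\delta e = 0$ and $\int\la e,u\ra = 1$.
\end{lemma}

{\bf Proof:} Apply \S 2 to a small closed geodesic ball $B_{0}$ about $x$, with $\bar g = g$. Suppose every $h \in \cT(B_{0})$ has the form $\delta^{*}X$ in the interior of $B_{0}$. By \eqref{prolong}, such an $X$ is $C^{m+1,\alpha}$ up to $\partial B_{0}$. Corollary \ref{linear}(ii) then shows that
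$$(X^{T},\varphi) \mapsto (\delta_{\gamma}^{*}X^{T})_{0} + \varphi A_{0},$$
acting from $C^{m+1,\alpha}$ data to trace-free $C^{m,\alpha}$ forms on $\partial B_{0}$, has finite dimensional cokernel. The second term is a compact operator, so the conformal Killing operator of $\partial B_{0}$ has finite dimensional cokernel. But its range is orthogonal to the transverse-traceless tensors. For $n \geq 3$ these form an infinite dimensional space, since the divergence on trace-free forms has surjective, non-injective symbol \cite{BEM}.

So some $u \in \cT(B_{0})$ is not of the form $\delta^{*}X$. By Lemma \ref{continuation}, it is not of this form on any open subset. Take a ball $B'$ with closure in the interior of $B$. By Korn's inequality, $\delta^{*}H^{1}(B')$ is closed in $L^{2}(B')$. Let $e_{0} \neq 0$ be the component of $u|_{B'}$ orthogonal to it, extended by zero. Then $\delta e_{0} = 0$ as a distribution, and $\int\la e_{0},u\ra > 0$. Now apply Lemma \ref{smoothing} and normalize.
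{\endproof}

For $k \in C_{c}^{\infty}(M^{\circ})$ and $h,h' \in S_{2}^{m}$, put $g' = g + sh + s'h'$ and
$$\Gamma(k;h,h') = \frac{\partial^{2}}{\partial s\,\partial s'}\Big|_{s=s'=0}\int_{M}\la G(g'),k\ra_{g'}\,dV_{g'}.$$
This is bounded by a constant times the product of the $C^{2}$ norms of $h$ and $h'$ on the support of $k$. If $Ph = 0$, then $\Gamma(k;h,h) = 2Q_{k}(h)$. For $\xi \in C_{c}^{\infty}(M^{\circ})$, the Bianchi identity gives $\int\la G(g'),\cL_{\xi}g'\ra_{g'}dV_{g'} = 0$. Differentiating twice, we obtain
\begin{equation}\label{ward}
\Gamma(\cL_{\xi}g;h,h') = -\int_{M}\la Ph,\cL_{\xi}h'\ra - \int_{M}\la Ph',\cL_{\xi}h\ra.
\end{equation}

\begin{proposition}\label{index}
Let $n \geq 3$ and $[k] \neq 0$ in $\cO_{g}$. For every $\ell$, there is a $2\ell$-dimensional subspace of $\cT$ on which $Q_{k}$ has signature $(\ell,\ell)$.
\end{proposition}

{\bf Proof:} We compute $Q_{k}$ with two different representatives of $[k]$. The first shows that certain deformations are almost null, and the second that they pair non-trivially with others.

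{\it Step 1: the representatives.} Near $\dm$, the field $X = 0$ solves $\cL_{X}g = k$. If its continuation along every path from $\dm$ to $\dm$ ended at the zero germ, the continuation would be single-valued and compactly supported, and $[k]$ would vanish. So along some path it ends at a non-zero Killing germ. As $\dim M \geq 3$, we may take the path to be a properly embedded arc. Let $[0,5]\times{\mathbb D}$ be a tubular neighborhood of the arc, where ${\mathbb D}$ is an open disc, meeting $\dm$ in $\{0,5\}\times{\mathbb D}$. On the tube $k = \cL_{X}g$, with $X = 0$ near $\{0\}\times{\mathbb D}$ and $X = Y$ near $\{5\}\times{\mathbb D}$. By Lemma \ref{continuation}, $Y$ extends to a non-zero Killing field on $(0,5)\times{\mathbb D}$.

Let $\zeta \in C_{c}^{\infty}({\mathbb D})$ equal 1 on a smaller open disc ${\mathbb D}'$. Choose smooth functions $\vartheta_{0},\vartheta_{1}$ on $[0,5]$, equal to 0 near 0 and to 1 near 5, with $\vartheta_{0} = 0$ on $[0,4]$ and $\vartheta_{1} = 1$ on $[1,5]$. Then
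$$k_{i} = k - \cL_{\zeta(X - \vartheta_{i}Y)}g, \qquad i = 0,1,$$
both represent $[k]$. Let $U_{0}$ be the union of a thin collar of $\dm$ with $[0,4)\times{\mathbb D}'$, and $U_{1}$ the union of the collar with $(1,5]\times{\mathbb D}'$. For a collar adapted to the tube, these sets deformation retract to $\dm$, so they are admissible. We have $k_{i} = 0$ on $U_{i}$, and
$$k_{1} - k_{0} = \cL_{\xi}g, \qquad \xi = \zeta(\vartheta_{1} - \vartheta_{0})Y \in C_{c}^{\infty}(M^{\circ}).$$
On the set $O = (1,4)\times{\mathbb D}' \subset U_{0}\cap U_{1}$ we have $\xi = Y$.

{\it Step 2: sources in $O$.} Choose disjoint open balls $O_{1},\dots,O_{\ell} \subset O$, and let $\phi_{s}$ be the local flow of $Y$. Since $Y$ vanishes on no open set, there are a small closed ball $B_{j}$ and $s_{j} > 0$ such that $\phi_{s}(B_{j}) \subset O_{j}$ for $0 \leq s \leq s_{j}$, and $B_{j}' = \phi_{s_{j}}(B_{j})$ is disjoint from $B_{j}$. Take $u_{j}$ and $e_{j}$ for $B_{j}$ as in Lemma \ref{nontrivial}, and set
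$$f_{j} = \int_{0}^{s_{j}}(\phi_{s})_{*}e_{j}\,ds.$$
The $\phi_{s}$ are isometries, so $\delta f_{j} = 0$. Also $\cL_{Y}f_{j} = e_{j} - (\phi_{s_{j}})_{*}e_{j}$. Every locally trivial form lies in the image of $\delta^{*}$ on the ball $O_{j}$, and so is orthogonal to $f_{j}$. By Proposition \ref{coker}, there is $v_{j} \in \cV$, smooth in $M^{\circ}$, with $Pv_{j} = f_{j}$.

{\it Step 3: approximation.} Since $\dim M \geq 3$, the set $U_{1}$ remains admissible when the balls $B_{j}$ and $B_{j}'$ are removed. Given $\varepsilon > 0$, Lemma \ref{runge} provides $h_{i} \in \ker P$ which is $\varepsilon$-close in $C^{2}$ to $u_{i}$ on $B_{i}$, and to 0 on all the other balls and on $M\setminus U_{1}$. With constants independent of $\varepsilon$,
$$\Gamma(k;h_{i},h_{j}) = \Gamma(k_{1};h_{i},h_{j}) = O(\varepsilon^{2}),$$
while \eqref{ward} and an integration by parts give
$$\Gamma(k_{0};h_{i},v_{j}) = \Gamma(k_{1};h_{i},v_{j}) + \int\la f_{j},\cL_{Y}h_{i}\ra = O(\varepsilon) - \int\la\cL_{Y}f_{j},h_{i}\ra = -\delta_{ij} + O(\varepsilon).$$
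Now $Pv_{j} = 0$ near $M\setminus U_{0}$, which contains the support of $k_{0}$. With the $h_{i}$ fixed, apply Lemma \ref{runge} to $U_{0}$. This gives $h_{j}' \in \ker P$ so close to $v_{j}$ on $M\setminus U_{0}$ that
$$\Gamma(k;h_{i},h_{j}') = -\delta_{ij} + O(\varepsilon), \qquad \Gamma(k;h_{i}',h_{j}') = \Gamma(k_{0};v_{i},v_{j}) + O(\varepsilon).$$
As $\varepsilon \to 0$, the Gram matrix of $2Q_{k}$ on the vectors $h_{i},h_{j}'$ therefore converges to a matrix of the form
$$\begin{pmatrix} 0 & -I \\ -I & * \end{pmatrix},$$
which is invertible and has signature $(\ell,\ell)$. Since $Q_{k}$ descends to $\cT$, the result follows.
{\endproof}

A {\it regular zero} of a map is a zero at which its derivative is surjective. We use the following fact from \cite[Lemma 20.8]{AS}: a quadratic map from a finite dimensional real vector space to ${\mathbb R}^{d}$ has a regular zero if every non-trivial linear combination of its components has negative index at least $d$.

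Let $d = \dim\cO_{g}$, and let $\cT' \subset \cT$ have finite codimension. By Proposition \ref{index}, each $Q_{k}$ with $[k] \neq 0$ is negative definite on some $d$-dimensional subspace of $\cT'$. This is an open condition on $[k]$, so finitely many subspaces suffice for the unit sphere of $\cO_{g}$. Applying the fact above to their sum shows that
\begin{equation}\label{regzero}
Q|_{\cT'} \ {\rm has\ a\ regular\ zero}.
\end{equation}

{\bf Proof of Theorem \ref{cone}.}

The first statement is Proposition \ref{index}. If $h$ is the velocity of a curve in $\cS$, then $0 = \kappa(th + o(t)) = t^{2}Q(h) + o(t^{2})$, so $Q(h) = 0$.

Conversely, suppose $Q(h) = 0$. Write $Q(\cdot,\cdot)$ for the associated bilinear map, and let $\cT' = \ker Q(h,\cdot)$. By \eqref{regzero} there are $v \in \cT'$ with $Q(v) = 0$ and a $d$-dimensional subspace $L \subset \cT'$ on which $Q(v,\cdot)$ is an isomorphism onto $\cO_{g}^{*}$. For $y \in L$, Taylor's formula gives
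$$\kappa(s^{3}h + s^{4}(v+y)) = s^{8}\big(Q(v+y) + s\,\omega(s,y)\big),$$
with $\omega$ smooth. By the implicit function theorem, the bracket vanishes along a smooth curve $y(s)$ with $y(0) = 0$, and its $y$-derivative is invertible there. So $D\kappa$ is surjective at the corresponding points when $s \neq 0$. Putting $t = s^{3}$, we obtain a $C^{1}$ curve
$$g_{t} = \psi\big(th + t^{4/3}(v + y(t^{1/3}))\big)$$
in $\cS$, with velocity $h$ at $t = 0$. By Proposition \ref{kuranishi}, $\cO_{g_{t}} = 0$ for $t \neq 0$.
{\endproof}

{\bf Proof of Theorem \ref{main}(ii) and (iii).}

Part (iii) is the case $h = 0$ of Theorem \ref{cone}. For (ii), suppose $\cS$ is a $C^{1}$ submanifold near $g$. By Theorem \ref{cone} its tangent space is $Q^{-1}(0)$, which is therefore a closed linear subspace. Near a regular zero $v$, this subspace is a submanifold with tangent space $\ker Q(v,\cdot)$, so it has finite codimension in $\cT$. A form of infinite index cannot vanish on such a subspace. Hence $\cO_{g} = 0$.
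{\endproof}

{\bf Proof of Corollary \ref{examples}.}

Both manifolds immerse in ${\mathbb R}^{n+1}$; for the second this is Hirsch's theorem that an open parallelizable manifold immerses in codimension zero \cite{Hi}. So they immerse in the simply connected space form of curvature $\lambda/n$. For the pulled back metric, $\cK_{g}$ is the constant system whose fiber is the isometry algebra $\mathfrak{g}$ of the space form. Thus $\cO_{g} = H^{1}(M,\dm;{\mathbb R})\otimes\mathfrak{g}$. The first factor has dimension 1 in the first case and $n+1$ in the second.
{\endproof}

\begin{remark}\label{exact}
{\rm The exact sequence of the pair $(M,\dm)$ gives another form of the criterion. One has $\cO_{g} = 0$ exactly when every Killing field defined near $\dm$ extends to $M$, and $H^{1}(M;\cK_{g}) \to H^{1}(\dm;\cK_{g})$ is injective. In particular, $\cO_{g} \neq 0$ whenever $\dm$ is disconnected and $g$ has a non-zero global Killing field.}
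\end{remark}

\begin{remark}\label{dim3}
{\rm Let $n = 2$ and $M = [0,1]\times T^{2}$. The flat product metric is a singular point. Indeed,
$$dx^{2} + (1+tx)^{2}dy^{2} + dz^{2} \ \ {\rm and} \ \ dx^{2} + dy^{2} + (1+tx)^{2}dz^{2}$$
are curves of flat metrics, and Lemma \ref{slice} carries them to smooth curves in $\cS$. If $\cS$ were a $C^{1}$ submanifold, the sum of their velocities would be tangent to a curve of flat metrics with $A = -t\gamma + o(t)$ on the torus $\{x = 0\}$. This torus would have positive Gauss curvature for small $t \neq 0$, which is impossible.

Also, $\cE_{reg}$ is not dense when $\lambda < 0$. Realize $M$ as a shell about the closed geodesic of ${\mathbb H}^{3}/{\mathbb Z}$. Every nearby hyperbolic metric has abelian holonomy containing a loxodromic element, and translation along its axis gives a global Killing field. By Remark \ref{exact}, $\cO_{g} \neq 0$ on an open set.}
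\end{remark}

\section{The Boundary Map at a Generic Metric.}

In this section $n \geq 2$, and we work in the manifold $\cE_{reg}$, where $\cN_{0} = 0$. We write $s_{\gamma}$ for the scalar curvature of $\dm$, and $\Delta = \tr\nabla^{2}$ for its Laplacian. The Gauss equation is
\begin{equation}\label{gauss}
s_{\gamma} + |A_{0}|^{2} = \tfrac{n-1}{n}H^{2} + (n-1)\lambda.
\end{equation}
The first lemma says that, for fixed $q$, the set of $p$ satisfying \eqref{gauss} contains a line segment only in one exceptional case. The second shows that this case is not generic.

\begin{lemma}\label{segment}
Fix $q$. Suppose the data $(q, p + t\dot p)$ satisfy \eqref{gauss} for all small $t$, where $\dot p \neq 0$. Then the metric $\gamma$ determined by $(q,p)$ is scalar-flat on some component of $\dm$.
\end{lemma}

{\bf Proof:} Write the variations of $w$ and $wA_{0}$ in the direction $\dot p$ as $wv$ and $w\tau$, and put $z = 1 + tv$. The data at time $t$ have boundary metric $z^{2/n}\gamma$, trace-free shape operator $(A_{0} + t\tau)/z$, and mean curvature $H$. By the conformal change formula for scalar curvature, \eqref{gauss} says that
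\begin{equation}\label{poles}
z^{-2/n}\Big(s_{\gamma} - c_{n}\frac{t\Delta v}{z} + \frac{(n-1)(n+2)}{n^{2}}\,\frac{t^{2}|dv|^{2}}{z^{2}}\Big) + \frac{|A_{0} + t\tau|^{2}}{z^{2}}
\end{equation}
is independent of $t$ for small $t$. At a fixed point of $\dm$, this expression is analytic in $t$ on the interval where $z > 0$, so it is constant on that whole interval.

At a point where $v \neq 0$, let $t \to -1/v$, so that $z \to 0$. The term of order $z^{-2-2/n}$ dominates all the others, and so $dv = 0$ there. Thus $v$ is constant on each component of $\dm$. On a component where $v = 0$, the constancy of $|A_{0} + t\tau|^{2}$ gives $\tau = 0$. Since $\dot p \neq 0$, there is a component where $v \neq 0$. On it \eqref{poles} becomes
$$z^{-2/n}s_{\gamma} + |z^{-1}(A_{0} - \tau/v) + \tau/v|^{2}.$$
As $2/n < 2$, letting $z \to 0$ gives first $A_{0} = \tau/v$, and then $s_{\gamma} = 0$.
{\endproof}

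\begin{lemma}\label{flat}
Let $\Sigma$ be a component of $\dm$. The closed set of $[g] \in \cE_{reg}$ for which $s_{\gamma} \equiv 0$ on $\Sigma$ has empty interior.
\end{lemma}

{\bf Proof:} Let $[g]$ be an interior point. Then the linearization $s_{\gamma}'(h^{T})$ vanishes on $\Sigma$ for all $h \in \cT$. Take $\varphi \in C^{\infty}(\Sigma)$, extended by zero to $\dm$. Integration by parts gives
$$\int_{\dm}\la\eta,h^{T}\ra\,dv_{\gamma} = 0, \qquad \eta = \nabla^{2}\varphi - (\Delta\varphi)\gamma - \varphi Ric_{\gamma}.$$
Here $\tr\eta = -(n-1)\Delta\varphi$, and $h^{T} = \frac{2}{n}\frac{w'}{w}\gamma + w^{2/n}\hat\gamma'$. With $\eta_{0}$ the trace-free part of $\eta$, the identity therefore reads
\begin{equation}\label{dual}
\la\dot p, Dq(h)\ra = \la Dp(h), b\ra \ \ {\rm for\ all}\ h \in \cT, \qquad \dot p = (w\eta_{0}\hat\gamma^{-1},0), \quad b = (0,\Delta\varphi).
\end{equation}
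Note that $b \in T_{q}\cB$. Taking $h \in \cN$ and using Corollary \ref{linear}(ii), we find $k \in \cT$ with $Dq(k) = b$. By \eqref{green} and \eqref{dual}, $\dot p - Dp(k)$ annihilates $Dq(\cT)$. After adding an element of $\cN$ to $k$, we have $Dp(k) = \dot p$.

Thus $k^{T} = 0$, $H_{k}' = \Delta\varphi$ and $(A_{0})_{k}' = \eta_{0}$, so that $A_{k}' = \nabla^{2}\varphi - \varphi Ric_{\gamma}$. The linearization of \eqref{gauss} in the direction $k$ now gives
$$\la A - H\gamma,\ \nabla^{2}\varphi - \varphi Ric_{\gamma}\ra = 0.$$
The 2-jet of $\varphi$ at a point is arbitrary, so $A = H\gamma$ on $\Sigma$, and taking the trace gives $H = 0$. This holds at every interior point. Hence $H_{h}' = 0$ on $\Sigma$ for all $h \in \cT$, contradicting the finite codimension of $Dq(\cT)$.
{\endproof}

In the proof below, the passage to a set where the nullity is constant is also the first step of \cite{AnH}, where it is carried out along a one-parameter family of domains. Carrying it out on an open subset of the moduli space lets us use the classical fact that a Lagrangian submanifold of a cotangent bundle, whose projection has constant rank, has locally affine fibers.

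\medskip

{\bf Proof of Theorem \ref{generic}.}

The Fredholm property was proved at the end of \S 3. The set where $\cN = 0$ is open, and $\widetilde\Pi_{D}$ is a local diffeomorphism on it. We must show that it meets every non-empty open set ${\mathcal U} \subset \cE_{reg}$. By Lemma \ref{flat}, we may shrink ${\mathcal U}$ so that no metric in it has a scalar-flat boundary component. Choose $[g] \in {\mathcal U}$ at which $\nu = \dim\cN$ is least, and suppose $\nu > 0$.

By upper semicontinuity, the nullity equals $\nu$ near $g$. The constant rank theorem for Fredholm maps gives coordinates $(x,y)$ on $\cS$, centered at $g$, with $x$ in a Banach space and $y \in {\mathbb R}^{\nu}$, in which $q$ depends only on $x$. The $y$-directions at $g$ span $\cN$. On $\cS$, the formula \eqref{first} reads
$$DI = -\la p, Dq\ra.$$
So $I$ also depends only on $x$. Consequently, for each $x$-direction $\xi$, the number
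$$\la p(0,y), \partial_{x}q(0)\xi\ra = -\partial_{x}I(0)\xi$$
is independent of $y$. In other words, $p(0,y) - p(0,0)$ annihilates $Dq(\cT)$. By Corollary \ref{linear}(ii), it lies in the fixed vector space $Dp(\cN)$.

Since $\cN_{0} = 0$, the map $y \mapsto p(0,y) - p(0,0) \in Dp(\cN)$ has invertible derivative at 0, so its image contains a neighborhood of 0. Take $\dot p \neq 0$ in $Dp(\cN)$. For all small $t$, the pair $(q, p + t\dot p)$ is then the Cauchy data of an Einstein metric, and so satisfies \eqref{gauss}. By Lemma \ref{segment}, $g$ has a scalar-flat boundary component, a contradiction. Hence $\nu = 0$.

The last statement of the theorem follows from Theorem \ref{main}(iii).
{\endproof}


\end{document}
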